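\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\Diffo}{\mathrm{Diff}_0([0;1])}
\newcommand{\Fix}{\mathrm{Fix}(f)}
\newenvironment{proofof}[1]
  {\medskip\par\noindent{\bf Proof of #1: }}
  {\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the growth gap\\ for interval diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polterovich and Sodin proved that the derivatives of the iterates of a
$C^2$-diffeomorphism of the interval grow either exponentially or at most
quadratically. We give a one-page, self-contained proof with the same explicit
bound. We show that when all fixed points are parabolic, the square root of the
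largest derivative increases by at most a constant at each iteration. This
follows from two elementary estimates, applied at a single point.
\end{abstract}

\section{Introduction and main results}

Let $\Diffo$ be the group of increasing $C^1$-diffeomorphisms of $[0;1]$. For
$f$ in this group, write $\Fix$ for its set of fixed points and $f^n$ for its
$n$-th iterate, and put
$$
A_n(f)=\max_{[0;1]}\,(f^n)'\,,\qquad
\Gamma_n(f)=\max\big(A_n(f),\,A_n(f^{-1})\big)\,,\qquad n\ge 0\,.
$$
By the chain rule the {\it growth sequence\/} $\Gamma_n(f)$ is
submultiplicative, so $\Gamma_n(f)^{1/n}$ has a limit $\gamma(f)\ge 1$. If
$\gamma(f)>1$, the growth is exponential. The main result of \cite{PS} says that
in class $C^2$ it is otherwise at most quadratic.

\begin{theorem}[Polterovich--Sodin]\label{thm:gap}
If $f\in\Diffo$ is of class $C^2$ and $\gamma(f)=1$, then there is a constant
$C$ such that $\Gamma_n(f)\le Cn^2$ for all $n\in\NN$.
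\end{theorem}

We obtain this theorem from a bound on a single step of the sequence.

\begin{theorem}[Bounded increments]\label{thm:step}
Let $f\in\Diffo$ satisfy $f'=1$ on $\Fix$. Assume that $\log f'$ is Lipschitz
with constant $L>0$, and let $V\le L$ be its total variation. Put
$K=\sqrt{Le^V/2}$. Then for all $n\in\NN$
$$
\sqrt{A_n(f)}-\sqrt{A_{n-1}(f)}\le K\,.
$$
Since $A_0(f)=1$, it follows that $A_n(f)\le(1+Kn)^2$.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:gap}}
If $\xi\in\Fix$, then $\Gamma_n(f)\ge f'(\xi)^{\pm n}$, so $\gamma(f)=1$ forces
$f'(\xi)=1$. As $f$ and $f^{-1}$ are $C^2$-diffeomorphisms, Theorem~\ref{thm:step}
applies to both.
\end{proofof}

The bound $(1+Kn)^2$ is exactly the one given by Lemmas~2.2 and~2.3
of~\cite{PS}. The mechanism behind it is the following. Suppose that $f$ moves a
point by a distance $\delta$. Then at that point every iterate has derivative
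$O(1/\delta)$, while $f$ itself has derivative at most $1+O(\sqrt\delta)$. So
where $(f^n)'$ is largest we have $\delta=O(1/A_n)$, and deleting the first step
of the orbit lowers this largest value by at most $O(\sqrt{A_n})$.

\medskip
Two routes to Theorem~\ref{thm:gap} are in the literature. The original one
starts from a second-order inequality
$2a_n-a_{n-1}-a_{n+1}\le {\rm const}\cdot e^{-a_n}$ for $a_n=\log A_n$. Most of
the work then lies in a ``growth lemma'' for such sequences, proved by means of
a supersolution, a discrete maximum principle and a tail estimate. This lemma
is also used by Watanabe \cite{W2} on the circle, and by Dinamarca Opazo and
Navas \cite{DN}, who compute the limit of $A_n/n^2$.

The second route is due to Borichev \cite{B}. With $\varphi(x)=f(x)-x$, he
compares $(f^n)'(x)$ with $\varphi(f^nx)/\varphi(x)$, compares $n$ with the
integral of $1/\varphi$ along the orbit, and distinguishes several positions of
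the orbit between two consecutive fixed points. Buhovski and Muraviev \cite{BM}
carried this out for a general modulus of continuity of $f'$. Their Theorem~4
contains Theorem~\ref{thm:gap}.

Our ingredients come from both routes. Lemma~\ref{lem:denjoy} below is Denjoy's
distortion argument \cite{D}. Applying it at a point where $(f^n)'$ is largest,
and deleting the first step of the orbit, are ideas from
\cite[Lemma~2.2]{PS}. Lemma~\ref{lem:glaeser} is a version of Glaeser's
inequality $(\varphi')^2\le 2\|\varphi''\|_\infty\,\varphi$ for non-negative
functions on the line \cite{G}. An inequality of this kind is used for the
present problem in \cite[proof of Lemma~1]{B} and \cite[Claim~2]{BM}. What
appears to be new is that together they give a {\it first-order\/} inequality,
which telescopes. The growth lemma, the integral along the orbit and the
analysis of its position are then unnecessary.

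\medskip
The proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:more} is
not needed for it and contains two complements. The first is a short proof of
the known improvement to $o(n^2)$ when $f''$ vanishes on $\Fix$. The second
concerns a remark in \cite{PS}, according to which bounded variation of
$\log f'$ would suffice in Theorem~\ref{thm:gap}. The proof given there uses the
Lipschitz constant of $\log f'$, as ours does, and an example shows that bounded
variation alone is not enough.

\section{Boundedness of the increments}\label{sec:proof}

Throughout this section $f$ is as in Theorem~\ref{thm:step}. We write
$A_n=A_n(f)$ and
$$
\delta(x)=|f(x)-x|\,,\qquad \lambda(x)=\log f'(x)\,.
$$

\begin{lemma}[after Denjoy]\label{lem:denjoy}
For all $x\in[0;1]$ and $n\in\NN$ we have $\delta(x)\,(f^n)'(x)\le e^V$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:denjoy}}
Let $J$ be the closed interval with end points $x$ and $f(x)$. The orbit of $x$
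is monotone, so the intervals $f^kJ$ have disjoint interiors. Hence for $y\in J$
$$
\log\frac{(f^n)'(x)}{(f^n)'(y)}
=\sum_{k=0}^{n-1}\big(\lambda(f^kx)-\lambda(f^ky)\big)\le V\,.
$$
Therefore $1\ge|f^nJ|=\int_J(f^n)'\ge e^{-V}\delta(x)\,(f^n)'(x)$.
\end{proofof}

The assumption on the fixed points enters only through the second lemma.

\begin{lemma}[after Glaeser]\label{lem:glaeser}
If $\lambda(x)>0$, then $\lambda(x)^2\le 2L\,\delta(x)$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:step}}
Choose $x$ with $(f^n)'(x)=A_n$. By the chain rule,
$A_{n-1}\ge(f^{n-1})'(f(x))=e^{-\lambda(x)}A_n$. Since $1-e^{-t}\le t$ for all
real $t$,
\begin{equation}\label{eq:step}
\sqrt{A_n}-\sqrt{A_{n-1}}\le\big(1-e^{-\lambda(x)/2}\big)\sqrt{A_n}
\le\tfrac12\,\lambda(x)\sqrt{A_n}\,.
\end{equation}
If $\lambda(x)\le0$, we are done. Otherwise Lemmas~\ref{lem:glaeser}
and~\ref{lem:denjoy} give
$$
\lambda(x)^2A_n\le 2L\,\delta(x)A_n\le 2Le^V=4K^2\,,
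$$
so the right-hand side of (\ref{eq:step}) is at most $K$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:glaeser}}
Put $\varphi(y)=f(y)-y$ and $r=\lambda(x)/L$. If $y\in[0;1]$ and $|y-x|<r$, then
$$
\varphi'(y)=f'(y)-1\ge\lambda(y)\ge\lambda(x)-L|y-x|>0\,,
$$
so $y$ is not a fixed point. As $0$ and $1$ are fixed, the interval $(x-r;x+r)$
lies in $[0;1]$, and $\varphi$ has constant sign on it. If this sign is positive,
then $\delta(x)\ge\varphi(x)-\varphi(x-r)$. If it is negative, then
$\delta(x)\ge\varphi(x+r)-\varphi(x)$. In either case, integrating the lower
bound for $\varphi'$ gives
$$
\delta(x)\ge\int_0^r\big(\lambda(x)-Lt\big)\,dt=\frac{\lambda(x)^2}{2L}\,,
$$
as required.
\end{proofof}

\section{The role of the second derivative}\label{sec:more}

The following result is due to Borichev \cite{B} and Watanabe \cite{W1}. It
follows from the argument above, because Lemma~\ref{lem:glaeser} is local.

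\begin{prop}\label{prop:small}
Let $f\in\Diffo$ be of class $C^2$, with $f'=1$ and $f''=0$ on $\Fix$. Then
$\Gamma_n(f)=o(n^2)$.
\end{prop}

\begin{proofof}{Proposition~\ref{prop:small}}
We may assume that $f$ is not the identity. Let $J$ be the interval between a
non-fixed point and its image. The intervals $f^{-n}J$ have disjoint interiors,
so $A_n\ge|J|/|f^{-n}J|\to\infty$. Choose $x_n$ with $(f^n)'(x_n)=A_n$. By
Lemma~\ref{lem:denjoy}, $\delta(x_n)\to0$. By compactness the distance from
$x_n$ to $\Fix$ tends to $0$, and hence $\lambda(x_n)\to0$.

Fix $\varepsilon>0$. The function $\lambda'$ is continuous and vanishes on
$\Fix$. So for large $n$ we have $|\lambda'|\le\varepsilon$ at all points of
$[0;1]$ within distance $|\lambda(x_n)|/\varepsilon$ of $x_n$. When
$\lambda(x_n)>0$, the proof of Lemma~\ref{lem:glaeser} therefore works at $x_n$
with $\varepsilon$ in place of $L$. Now (\ref{eq:step}) and
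Lemma~\ref{lem:denjoy} give
$\sqrt{A_n}-\sqrt{A_{n-1}}\le\sqrt{\varepsilon e^V/2}$ for all large $n$. Since
$\varepsilon$ is arbitrary, $A_n=o(n^2)$. The same applies to $f^{-1}$.
\end{proofof}

\subsection*{Bounded variation does not suffice}

Consider $f(x)=x+x^{3/2}(1-x)^2$. Its derivative is a polynomial in $\sqrt x$,
and $f'(x)\ge1-2x(1-x)\ge\frac12$. Hence $f\in\Diffo$, and $\log f'$ has bounded
variation. Moreover $\Fix=\{0,1\}$ and $f'(0)=f'(1)=1$. For each
$\varepsilon>0$, the set where $|\log f'|\ge\varepsilon$ is a compact subset of
$(0;1)$, so the number of visits of an orbit to it is uniformly bounded. Thus
$\gamma(f)=1$.

The points $y_n=f^{-n}(1/2)$ decrease to $0$. Since
$f(y)^{-1/2}=y^{-1/2}-\frac12+o(1)$ as $y\to0$, we get $y_n^{-1/2}\sim n/2$, and
so $y_n-y_{n+1}\sim y_{n+1}^{3/2}\sim8n^{-3}$. The iterate $f^n$ maps
$[y_{n+1};y_n]$ onto $[y_1;y_0]$. Therefore
$$
\Gamma_n(f)\ge\frac{y_0-y_1}{y_n-y_{n+1}}\ge c\,n^3
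$$
for some $c>0$, and the quadratic bound fails.

\begin{thebibliography}{BM}

\bibitem[B]{B} A.~Borichev, {\it Distortion growth for iterations of
diffeomorphisms of the interval}, Geom. Funct. Anal. {\bf 14} (2004), 941--964;
arXiv:math/0304440.

\bibitem[BM]{BM} L.~Buhovski and R.~Muraviev, {\it Growth gap versus smoothness
for diffeomorphisms of the interval}, arXiv:0802.3930 (2008).

\bibitem[D]{D} A.~Denjoy, {\it Sur les courbes d\'efinies par les \'equations
diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. {\bf 11} (1932),
333--375.

\bibitem[DN]{DN} L.~Dinamarca Opazo and A.~Navas, {\it Exact quadratic growth
for the derivatives of iterates of interval diffeomorphisms with only parabolic
fixed points}, arXiv:2406.11587 (2024).

\bibitem[G]{G} G.~Glaeser, {\it Racine carr\'ee d'une fonction
diff\'erentiable}, Ann. Inst. Fourier {\bf 13} (1963), 203--210.

\bibitem[PS]{PS} L.~Polterovich and M.~Sodin, {\it A growth gap for
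diffeomorphisms of the interval}, J. Anal. Math. {\bf 92} (2004), 191--209;
arXiv:math/0203066. Our references are to the arXiv text.

\bibitem[W1]{W1} N.~Watanabe, {\it Growth sequences for flat diffeomorphisms of
the interval}, Nihonkai Math. J. {\bf 15} (2004), 137--140.

\bibitem[W2]{W2} N.~Watanabe, {\it Growth sequences for circle
diffeomorphisms}, arXiv:math/0602447 (2006).

\end{thebibliography}
\end{document}
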